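\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[BD non-equivalence from substitutions on the line]{Bounded Displacement Non-Equivalence\\ From Substitutions On The Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frettl\"oh, Smilansky and Solomon showed that two planar substitution rules with a common matrix can be mixed so as to produce continuously many bounded displacement (BD) classes of Delone sets, all bi-Lipschitz equivalent to a lattice. We give a short proof that relies on no outside result. Our rules are Cartesian powers of two substitutions on the line that differ by one transposition of adjacent tiles. Each use of the second substitution raises the discrepancy by one, so the number of times it is used among the first $m$ levels is a BD invariant up to a bounded error. The same observation yields their two theorems on unmixed substitutions, and it works in every dimension. We also prove their general non-equivalence criterion directly.
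\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A \emph{Delone set} is a set $\Lambda\subset\R^d$ whose points are at mutual distances bounded away from zero, and which meets every ball of some fixed radius. A bijection $\phi$ between Delone sets is a \emph{BD-map} if $\sup_x\norm{x-\phi(x)}<\infty$. Following \cite{FSS}, we call $\Lambda$ and $\Lambda'$ \emph{bounded displacement (BD) equivalent} if there is a BD-map $\Lambda\to\alpha\Lambda'$ for some $\alpha>0$. They are \emph{bi-Lipschitz (BL) equivalent} if there is a bi-Lipschitz bijection between them. BD equivalence implies BL equivalence, because a BD-map changes distances by a bounded amount, and distances in a Delone set are bounded below.

Laczkovich \cite{Laczk} characterized the sets that are BD equivalent to a lattice in terms of discrepancy. Burago and Kleiner \cite{BK1} and McMullen \cite{McMullen} showed that for $d\ge2$ a Delone set need not even be BL equivalent to a lattice. We refer to the survey \cite{SSsurvey} for both relations.

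Substitution tilings give rise to Delone sets by the choice of a point in each tile. For primitive rules in the plane these sets are BL equivalent to a lattice, as Solomon \cite{Solomon11} deduced from a sufficient condition of Burago and Kleiner \cite{BK2}. Solomon \cite{Solomon14} also showed that the substitution matrix decides whether they are BD equivalent to a lattice, except when a certain eigenvalue has the critical modulus $\lambda_1^{(d-1)/d}$, where $\lambda_1$ is the leading eigenvalue. Frettl\"oh, Smilansky and Solomon \cite{FSS} proved that in the critical case the matrix is not enough, and that mixing two rules with the same matrix can give continuously many BD classes. The purpose of this paper is to give a simpler proof of their results.

\subsection{Statement of Results}

Theorems \ref{thm:criterion}--\ref{thm:many} are the four theorems of \cite{FSS}, with the same numbering. The last three are stated there for $d=2$, and here $d\ge1$ is arbitrary. The terminology for tilings is recalled in \S\ref{sec:preliminaries}. We write $\mu_s$ for $s$-dimensional measure, and $\QQ_d^*$ for the family of finite unions of cubes $x+[-\frac12,\frac12)^d$ with $x\in\Z^d$.

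\begin{thm}\label{thm:criterion}
If Delone sets $\Lambda_1,\Lambda_2\subset\R^d$ and sets $A_m\in\QQ_d^*$ satisfy
\[
\frac{|\#(\Lambda_1\cap A_m)-\#(\Lambda_2\cap A_m)|}{\mu_{d-1}(\partial A_m)}\longrightarrow\infty,
\]
then no BD-map from $\Lambda_1$ to $\Lambda_2$ exists.
\end{thm}

\begin{thm}\label{thm:same_matrix}
There are two primitive substitution rules in $\R^d$, with the same prototiles and the same matrix, such that:
\begin{itemize}
\item[(i)] all tilings of the first rule are periodic, and their Delone sets are BD equivalent to a lattice;
\item[(ii)] no Delone set associated with a tiling of the second rule is BD equivalent to a lattice.
\end{itemize}
\end{thm}

Our main concern is the theorem on mixed substitutions.

\begin{thm}\label{thm:continuum}
There is a mixed substitution system $\Sigma$ in $\R^d$, consisting of two primitive rules with the same matrix, such that the Delone sets associated with the tilings in $\XX_{\Sigma,\Omega}$ represent continuously many BD classes, and all of them are BL equivalent to a lattice.
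\end{thm}

\begin{thm}\label{thm:many}
There is a set of prototiles in $\R^d$ which carries, for each $q\in\N$, primitive substitution rules $\varrho_1,\ldots,\varrho_q$ with a common matrix and with the following property. Each $\XX_{\varrho_p}$ is non-empty, and for any choice of tilings $\TT_p\in\XX_{\varrho_p}$ the associated Delone sets are pairwise BD non-equivalent.
\end{thm}

In \cite{FSS} the last statement is given for one particular tiling of each rule. Theorems \ref{thm:same_matrix}--\ref{thm:many} all come from one example, whose main properties are the following. For $w\in\{0,1\}^\N$ put
\[
k_m(w)=w_1+\cdots+w_m .
\]

\begin{thm}\label{thm:invariant}
There is a pair $\Sigma=(\sigma_0,\sigma_1)$ of primitive substitution rules in $\R^d$, with the same prototiles and the same matrix, such that for all $w,w'\in\{0,1\}^\N$:
\begin{itemize}
\item[(i)] $\XX_{\Sigma,w}$ is non-empty, and every Delone set associated with one of its tilings is BL equivalent to $\Z^d$;
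\item[(ii)] if a tiling in $\XX_{\Sigma,w}$ and a tiling in $\XX_{\Sigma,w'}$ have BD equivalent Delone sets, then $\sup_m|k_m(w)-k_m(w')|<\infty$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:continuum} in \cite{FSS} counts tiles in staircase regions of specially aligned tilings. It then applies Theorem \ref{thm:criterion}, which is derived there from the Hall--Rado marriage theorem and from boundary estimates of Laczkovich. For the BL assertion it refers to \cite{Solomon11}. Later, continuously many BD classes were found inside a single substitution tiling space \cite{Solomon20}, and then in every minimal space of Delone sets not BD equivalent to a lattice \cite{SSdichotomy}; see also \cite{FGS}. These deeper results, which we do not reprove, give other routes to Theorem \ref{thm:continuum}. They use Theorem \ref{thm:criterion} and an inductive placement of nested patches, and the BL assertion again has to be taken from \cite{Solomon11}.

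Our tilings are products of tilings of the line. This makes the BL assertion immediate, and it reduces the BD assertion to following a walk with steps $\pm1$. Since we bound the walk from both sides, no alignment of tilings is needed. Theorem \ref{thm:criterion} is not used in the other proofs.

Several ingredients are borrowed. From \cite{FSS} come the use of a critical eigenvalue, so that all levels of the hierarchy contribute equally to the discrepancy, the nesting of patches about a central tile, and the indexing of BD classes by letter frequencies, including the form of the rules in Theorem \ref{thm:many}. Following prefixes through a substitution goes back to Dumont and Thomas \cite{DT}. That an eigenvalue of modulus one allows both bounded and logarithmic discrepancy on the line is known from the work of Adamczewski \cite{Ad1,Ad2}; see also \cite[Example 3.1]{PS}. Products of substitutions are a standard construction \cite{Frank}, and growth rates were used to separate BD classes of general Delone sets in \cite{DK}. The counting in \S\ref{sec:counting} is of the kind used in the easy direction of Laczkovich's criterion. What we add is the pair of rules \eqref{eq:rules}, the two-sided estimate of Lemma \ref{lem:discrepancy}, and the reduction of the theorems above to this estimate.

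\section{Preliminaries and notation}\label{sec:preliminaries}

All our tiles are closed axis-parallel boxes, each a translate of a member of a finite set $\FF$ of \emph{prototiles}. A \emph{patch} is a finite set of tiles with disjoint interiors. A \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$, and it is \emph{periodic} if it has $d$ linearly independent periods. A Delone set is \emph{associated} with a tiling if it is obtained by choosing a point in each tile, with different points for different tiles.

\subsection{Substitution Tilings}
A \emph{substitution rule} $\varrho$ with inflation factor $\xi>1$ assigns to each $T\in\FF$ a patch $\varrho(T)$ whose union is $\xi T$. It acts on patches tile by tile. The $(i,j)$ entry of its \emph{matrix} is the number of translates of the $i$th prototile in the image of the $j$th, and $\varrho$ is \emph{primitive} if a power of this matrix is positive. The space $\XX_\varrho$ consists of the tilings each of whose patches is a translate of a subset of some $\varrho^m(T)$, with $m\in\N$ and $T\in\FF$.

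\subsection{Mixed Substitution Tilings}
Let $\Sigma=(\sigma_0,\sigma_1)$ be a \emph{mixed substitution system}, here a pair of primitive rules on $\FF$, and let $\Omega=\{0,1\}^\N$. For $w\in\Omega$ and a patch $P$ write
\[
w(m).P=\sigma_{w_1}\circ\cdots\circ\sigma_{w_m}(P).
\]
The space $\XX_{\Sigma,w}$ consists of the tilings each of whose patches is a translate of a subset of some $w(m).T$, with $m\in\N$ and $T\in\FF$. We put $\XX_{\Sigma,\Omega}=\bigcup_{w\in\Omega}\XX_{\Sigma,w}$.

\section{BD-maps and the pigeonhole principle}\label{sec:counting}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose that a bijection $\phi:\Lambda_1\to\Lambda_2$ moves points by at most $s$. For $A\in\QQ_d^*$ we have
\[
\#(\Lambda_1\cap A)-\#(\Lambda_2\cap A)=\sum_{x\in\Lambda_1}\big(\mathbf 1_A(x)-\mathbf 1_A(\phi(x))\big).
\]
A term is non-zero only if $x$ is within distance $s$ of $\partial A$. The set $\partial A$ is a union of $\mu_{d-1}(\partial A)$ faces of unit cubes. As $\Lambda_1$ is uniformly discrete, the number of its points within distance $s$ of any one face is at most a constant $C$. So the ratios in the theorem are at most $C$, a contradiction.
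\end{proof}

For the remaining theorems we only count points in boxes. If $B$ is an interval or a box, let $B^{+s}$ be obtained by extending each of its sides by $s$ at both ends. From now on $J$ denotes an interval $[x,y)$ with integers $x\le y$, and $|J|=y-x$. A set $V\subset\Z$ has \emph{density} $\theta$ if $\#(V\cap[-N,N])/2N\to\theta$ as $N\to\infty$.

\begin{lem}\label{lem:products}
For $i=1,\ldots,d$ let $V_i,V_i'\subset\Z$ be Delone sets of the same density $\theta_i>0$. If $\Lambda=V_1\times\cdots\times V_d$ and $\Lambda'=V_1'\times\cdots\times V_d'$ are BD equivalent, then there is a constant $C$ such that for every $J$
\[
|\#(V_1\cap J)-\#(V_1'\cap J)|\le C .
\]
\end{lem}

\begin{proof}
Take a bijection $\Lambda\to\alpha\Lambda'$ that moves points by at most $s\in\N$. Then every box $B$ satisfies
\[
\#(\Lambda\cap B)\le\#(\alpha\Lambda'\cap B^{+s}),\qquad \#(\alpha\Lambda'\cap B)\le\#(\Lambda\cap B^{+s}).
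\]
Take $B=[-N,N]^d$, divide by $(2N)^d\theta_1\cdots\theta_d$ and let $N\to\infty$. This gives $1\le\alpha^{-d}\le1$, so $\alpha=1$. Next take $B=J\times[-N,N]^{d-1}$, divide by $(2N)^{d-1}\theta_2\cdots\theta_d$ and let $N\to\infty$. This gives
\[
\#(V_1\cap J)\le\#(V_1'\cap J^{+s})\le\#(V_1'\cap J)+2s,
\]
and the same with $V_1$ and $V_1'$ exchanged.
\end{proof}

\section{BD non-equivalence for two rules with a common matrix}\label{sec:rules}

In this section we prove Theorems \ref{thm:invariant} and \ref{thm:same_matrix}. We begin on the line, with an interval $a$ of length $1$ and an interval $b$ of length $2$. A run of consecutive tiles is written as a word $u$, and $|u|$ is its geometric length. Let $\tau=(\tau_0,\tau_1)$ be the following pair of rules with inflation factor $4$:
\begin{equation}\label{eq:rules}
\tau_0(a)=\tau_1(a)=aba,\qquad \tau_0(b)=babab,\qquad \tau_1(b)=abbab .
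\end{equation}
Both have the matrix $\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$, whose eigenvalues are $4$ and $1$.

Let $\delta(u)$ be the number of $a$'s in $u$ minus the number of $b$'s. The \emph{heights} of $u$ are the numbers $\delta(p)$, where $p$ runs over the prefixes of $u$, including the empty word and $u$ itself. They form a walk that steps up at each $a$ and down at each $b$; see Figure \ref{fig:rules}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\node[left] at (-0.5,0.35) {$\tau_0(a)=\tau_1(a)$};
\foreach \xx/\len/\lab in {0/1/a,1/2/b,3/1/a}
  {\draw (\xx,0) rectangle ++(\len,0.7); \node at (\xx+0.5*\len,0.35) {$\lab$};}
\foreach \xx/\hh in {0/0,1/1,3/0,4/1}
  {\node[below] at (\xx,0) {\scriptsize $\hh$};}
\begin{scope}[yshift=-1.6cm]
\node[left] at (-0.5,0.35) {$\tau_0(b)$};
\foreach \xx/\len/\lab in {0/2/b,2/1/a,3/2/b,5/1/a,6/2/b}
  {\draw (\xx,0) rectangle ++(\len,0.7); \node at (\xx+0.5*\len,0.35) {$\lab$};}
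\foreach \xx/\hh in {0/0,2/-1,3/0,5/-1,6/0,8/-1}
  {\node[below] at (\xx,0) {\scriptsize $\hh$};}
\end{scope}
\begin{scope}[yshift=-3.2cm]
\node[left] at (-0.5,0.35) {$\tau_1(b)$};
\foreach \xx/\len/\lab in {0/1/a,1/2/b,3/2/b,5/1/a,6/2/b}
  {\draw (\xx,0) rectangle ++(\len,0.7); \node at (\xx+0.5*\len,0.35) {$\lab$};}
\foreach \xx/\hh in {0/0,1/1,3/0,5/-1,6/0,8/-1}
  {\node[below] at (\xx,0) {\scriptsize $\hh$};}
\end{scope}
\end{tikzpicture}
\caption{The rules $\tau_0$ and $\tau_1$, with the heights below the vertices.}\label{fig:rules}
\end{figure}

Fix $w\in\Omega$ and write $k_m=k_m(w)$. For a word $u$, the notation $w(m).u$ refers to the system $\tau$.

\begin{lem}\label{lem:heights}
Let $m\in\N$.
\begin{itemize}
\item[(i)] If the heights of $u$ lie in $[x,y]$, then those of $w(m).u$ lie in $[x,y+k_m]$.
\item[(ii)] The word $w(m).b$ has a prefix $p$ with $\delta(p)=k_m$ and $|p|<4^m$.
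\end{itemize}
\end{lem}

\begin{proof}
The heights of $aba$, $babab$ and $abbab$ are, respectively,
\[
(0,1,0,1),\qquad(0,-1,0,-1,0,-1),\qquad(0,1,0,-1,0,-1).
\]
So $\tau_i$ preserves $\delta$, and it replaces each step of the walk by a path with the same endpoints. This path stays between its endpoints, except that the path of $\tau_1(b)$ rises one unit above its starting point. Applying this $m$ times gives (i).

If a word begins with $pb$, then its image under $\tau_i$ begins with $p'b$, where $p'=\tau_i(p)a^i$. Here $\delta(p')=\delta(p)+i$ and $|p'|=4|p|+i$. Start from the word $b$, with $p$ empty, and apply $\tau_{w_m},\ldots,\tau_{w_1}$. We arrive at a prefix with $\delta(p)=k_m$ and $|p|\le1+4+\cdots+4^{m-1}$.
\end{proof}

A tiling of the line by $a$ and $b$ can be translated so that its set $V$ of vertices lies in $\Z$. We then measure its discrepancy by
\[
e_V(J)=3\,\#(V\cap J)-2|J| .
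\]
If the endpoints of $J$ are vertices and the tiles between them form the word $u$, then $e_V(J)=\delta(u)$. Indeed, each $a$ contributes $3-2=1$ and each $b$ contributes $3-4=-1$.

\begin{lem}\label{lem:discrepancy}
Let $\TT\in\XX_{\tau,w}$ have vertex set $V\subset\Z$, and let $m\in\N$.
\begin{itemize}
\item[(i)] Every $J$ with $|J|\le4^m$ satisfies $|e_V(J)|\le k_m+6$.
\item[(ii)] Some $J$ with $|J|\le4^m$ satisfies $e_V(J)=k_m$.
\end{itemize}
In particular, $V$ has density $2/3$.
\end{lem}

\begin{proof}
Call $w(m).a$ and $w(m).b$ the \emph{blocks of level $m$}. Their lengths are $4^m$ and $2\cdot4^m$. Every subword of $\TT$ occurs in a concatenation of such blocks. To see this, extend it to a subword of length greater than $2\cdot 4^m$. The latter occurs in a block of some level $n$, necessarily with $n>m$, and that block is a concatenation of blocks of level $m$.

(i) Let $u$ be the word, possibly empty, formed by the tiles contained in the closure of $J$. These tiles cover all of $J$ except at most two unit intervals, each of which contributes $1$ or $-2$ to $e_V(J)$. Hence $|e_V(J)-\delta(u)|\le4$. Since $|u|\le4^m$, the word $u$ occurs in $w(m).(cc')$ for some letters $c,c'$. The heights of $cc'$ lie in an interval of length $2$, so by Lemma \ref{lem:heights}(i) those of $w(m).(cc')$ lie in an interval of length $k_m+2$. As $\delta(u)$ is a difference of two of these heights, $|\delta(u)|\le k_m+2$.

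(ii) A sufficiently long subword of $\TT$ contains a whole block of level $m+1$. This block contains $w(m).b$, because every word in \eqref{eq:rules} contains $b$. Let $J$ be the interval occupied by the prefix of $w(m).b$ given by Lemma \ref{lem:heights}(ii).

Finally, (i) and $k_m\le m$ give $e_V([-N,N))=O(\log N)$, so the density is $2/3$.
\end{proof}

We now pass to $\R^d$. The product of $d$ patches or tilings of the line is the set of all products of their tiles. Let $\FF$ consist of the $2^d$ boxes $c_1\times\cdots\times c_d$ with $c_j\in\{a,b\}$, and define $\Sigma=(\sigma_0,\sigma_1)$ by
\begin{equation}\label{eq:product_rules}
\sigma_i(c_1\times\cdots\times c_d)=\tau_i(c_1)\times\cdots\times\tau_i(c_d).
\end{equation}
Both rules have as their matrix $M$ the $d$th Kronecker power of $\left(\begin{smallmatrix}2&2\\1&3\end{smallmatrix}\right)$. It is positive, so the rules are primitive.

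\begin{lem}\label{lem:structure}
The space $\XX_{\Sigma,w}$ is non-empty, and each of its tilings has the form $\TT_1\times\cdots\times\TT_d$ with $\TT_j\in\XX_{\tau,w}$.
\end{lem}

\begin{proof}
Both $\tau_0(b)=ba\,b\,ab$ and $\tau_1(b)=ab\,b\,ab$ have a tile $b$ at the center. So the patches $w(m).(b\times\cdots\times b)$, centered at the origin, increase with $m$ and exhaust $\R^d$. Their union belongs to $\XX_{\Sigma,w}$.

Let $\TT\in\XX_{\Sigma,w}$. By \eqref{eq:product_rules}, every patch of $\TT$ is a translate of a subset of a product of blocks. Hence the projections of any two tiles to the $j$th axis coincide or have disjoint interiors, and these projections form a tiling $\TT_j$. Each patch of $\TT_j$ is the projection of a patch of $\TT$, so $\TT_j\in\XX_{\tau,w}$. Finally, $\TT\subset\TT_1\times\cdots\times\TT_d$, and equality holds since both are tilings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
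Non-emptiness is part of Lemma \ref{lem:structure}. Let $\Lambda$ be associated with $\TT_1\times\cdots\times\TT_d\in\XX_{\Sigma,w}$. Move each point to the lowest corner of its tile, and then translate. This is a BD-map from $\Lambda$ onto $V_1\times\cdots\times V_d$, where $V_j\subset\Z$ is the vertex set of a translate of $\TT_j$.

Consecutive points of $V_j$ differ by $1$ or $2$. So the product of increasing bijections $\Z\to V_j$ is a bijection $\Z^d\to V_1\times\cdots\times V_d$ that multiplies all distances by factors between $1$ and $2$. This proves (i).

For (ii), suppose that $\Lambda$ is BD equivalent to a set $\Lambda'$ coming from $\XX_{\Sigma,w'}$, and define $V_j'$ in the same way. All the $V_j$ and $V_j'$ have density $2/3$, so Lemma \ref{lem:products} provides a constant $C$. Given $m$, choose $J$ for $V_1$ by Lemma \ref{lem:discrepancy}(ii), and apply Lemma \ref{lem:discrepancy}(i) to $V_1'$:
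\[
k_m(w)=e_{V_1}(J)\le e_{V_1'}(J)+3C\le k_m(w')+6+3C .
\]
Exchanging $w$ and $w'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same_matrix}]
We use the rules $\sigma_0$ and $\sigma_1$, whose tiling spaces are $\XX_{\Sigma,w}$ for the two constant sequences $w$. As above, an associated Delone set may be replaced by $\Lambda=V_1\times\cdots\times V_d$.

(i) For each letter $c$, the word $\tau_0(c)$ alternates between the two letters, and it begins and ends with $c$. So $\tau_0$ preserves alternating words, and every tiling in $\XX_{\sigma_0}$ is a product of translates of $\cdots abab\cdots$. Such a tiling is invariant under $3\Z^d$. Each $V_j$ is a translate of $\{0,1\}+3\Z$, so there is a BD-map from $\Lambda$ to $\frac32\Z^d$.

(ii) Suppose that $\Lambda$ comes from $\sigma_1$ and admits a BD-map onto a lattice of covolume $1/\rho$. Attaching a translate of a bounded fundamental domain to each lattice point, we find an $s$ such that for all boxes $B$
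\[
\#(\Lambda\cap B)\le\rho\,\mu_d(B^{+s}),\qquad \rho\,\mu_d(B)\le\#(\Lambda\cap B^{+s}).
\]
The two choices of $B$ in the proof of Lemma \ref{lem:products} give first $\rho=(2/3)^d$, and then $\#(V_1\cap J)\le\frac23(|J|+2s)$. Thus $e_{V_1}(J)\le4s$ for every $J$. This contradicts Lemma \ref{lem:discrepancy}(ii), since now $k_m=m$.
\end{proof}

\section{Continuously many BD classes}\label{sec:continuum}

The last two theorems follow from Theorem \ref{thm:invariant} by prescribing the frequency of the symbol $1$ in $w$.

\begin{proof}[Proof of Theorem \ref{thm:continuum}]
For $\gamma\in(0,1]$ define $w^\gamma\in\Omega$ by
\[
w^\gamma_m=\lfloor\gamma m\rfloor-\lfloor\gamma(m-1)\rfloor ,
\]
so that $k_m(w^\gamma)=\lfloor\gamma m\rfloor$. Choose any tiling in $\XX_{\Sigma,w^\gamma}$. If $\gamma\ne\gamma'$ then $\lfloor\gamma m\rfloor-\lfloor\gamma' m\rfloor$ is unbounded, so by Theorem \ref{thm:invariant}(ii) the chosen tilings have pairwise BD non-equivalent Delone sets. The BL assertion, for all of $\XX_{\Sigma,\Omega}$, is Theorem \ref{thm:invariant}(i).
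\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
For $p=1,\ldots,q$ let $\varrho_p=\sigma_1^p\circ\sigma_0^{q-p}$. Each of these rules has the positive matrix $M^q$. Let $w^{(p)}\in\Omega$ repeat the word $1^p0^{q-p}$ periodically. Then $\varrho_p^\ell(T)=w^{(p)}(\ell q).T$, so $\XX_{\varrho_p}\subset\XX_{\Sigma,w^{(p)}}$, and $\XX_{\varrho_p}$ contains the centered tiling built in Lemma \ref{lem:structure}. Since $k_{\ell q}(w^{(p)})=\ell p$ for all $\ell$, Theorem \ref{thm:invariant}(ii) shows that different values of $p$ give non-equivalent Delone sets.
\end{proof}

\noindent\textbf{Remark.} If $w$ contains infinitely many $1$'s, then no tiling in $\XX_{\Sigma,w}$ has a non-zero period. Otherwise some $V_j$ would be periodic, of density $2/3$, and $e_{V_j}$ would be bounded, contrary to Lemma \ref{lem:discrepancy}(ii). In particular, the tilings chosen in this section are non-periodic.

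\medskip
\noindent\textbf{Remark.} The examples in \cite{FSS} have two prototiles, whereas ours have four in the plane. If periods in the other directions are allowed, two suffice in every dimension. Use $\tau_i$ in the first coordinate only, and in the other coordinates use the rule that replaces a unit interval by four unit intervals. Then $V_2=\cdots=V_d=\Z$, and the proofs go through with $\theta_2=\cdots=\theta_d=1$.

\end{document}
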